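\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\scon}{\mathcal S}
\newcommand{\pcon}{\mathcal P}

\title{\textbf{Group colourings versus list colourings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kr\'al', Pangr\'ac and Voss conjectured in 2005 that the choice
  number of a graph never exceeds its group chromatic number. We
  disprove the conjecture: for each $k\geq3$, there is a graph that is
  colourable by every group of order at least $k$ but is not
  $k$-choosable. The same construction shows that for any two
  non-isomorphic groups of equal order, colourability by one does not
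  imply colourability by the other. This settles the colouring version
  of a question of Jaeger, Linial, Payan and Tarsi for all pairs of
  groups.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\Gamma$ be a finite group. A \emph{$\Gamma$-labelling} of a graph
$G$ assigns an element $\varphi(u,v)\in\Gamma$ to each ordered pair of
adjacent vertices, in such a way that
$\varphi(v,u)=\varphi(u,v)^{-1}$. The graph $G$ is
\emph{$\Gamma$-colourable} if for every $\Gamma$-labelling $\varphi$,
there is a mapping $c:\ V(G)\to\Gamma$ with
$c(v)\neq\varphi(u,v)\,c(u)$ for each edge $uv$. This notion was
introduced for abelian groups by Jaeger, Linial, Payan and
Tarsi~\cite{JLPT}, and extended to all groups by Li and
Lai~\cite{LL}. The \emph{group chromatic number} $\chi_g(G)$ is the
least $k$ such that $G$ is $\Gamma$-colourable for every abelian group
$\Gamma$ of order at least $k$.

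A graph is \emph{$k$-choosable} if, whenever each vertex is given a
list of $k$ colours, it can be properly coloured from these lists. The
least such $k$ is the \emph{choice number} $\chi_\ell(G)$. The two
parameters behave alike in many respects, and Kr\'al', Pangr\'ac and
Voss~\cite{KPV} proposed that one of them bounds the other:

\begin{conjecture}[Kr\'al', Pangr\'ac and Voss]\label{conj:kpv}
  Every graph $G$ satisfies $\chi_\ell(G)\leq\chi_g(G)$.
\end{conjecture}

They proved that a graph of minimum degree $\delta\geq2$ has group
chromatic number greater than $\delta/(2\ln\delta)$, which implies
that $\chi_\ell=O(\chi_g\log\chi_g)$. Conjecture~\ref{conj:kpv} holds
if $\chi_g(G)\leq2$, since only forests are $\ZZ_2$-colourable. We
show that this is as far as it goes:

\begin{theorem}\label{t:main}
  For each $k\geq3$, there is a graph $G$ with $\chi_\ell(G)=k+1$ that
  is $\Gamma$-colourable for every group $\Gamma$ of order at least
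  $k$. In particular, $\chi_g(G)<\chi_\ell(G)$.
\end{theorem}

Group colouring arose as the dual of group connectivity. For an
abelian group $\Gamma$, a connected oriented graph is
\emph{$\Gamma$-connected} if for each mapping $f$ from its edges to
$\Gamma$, it has a $\Gamma$-flow that differs from $f$ on every edge.
The existence of a nowhere-zero $\Gamma$-flow only depends on
$|\Gamma|$, and Jaeger et al.~\cite{JLPT} asked whether group
connectivity shares this property. The dual question (see~\cite{LM})
reads as follows:

\begin{problem}\label{prob:order}
  If $\Gamma$ and $\Delta$ are groups of the same order, is every
  $\Delta$-colourable graph $\Gamma$-colourable?
\end{problem}

With the help of a computer, Hu\v{s}ek, Moheln\'{\i}kov\'a and
\v{S}\'amal~\cite{HMS} showed that neither of $\ZZ_4$-connectivity and
$\ZZ_2^2$-connectivity implies the other; 3-edge-connected examples
were given by Han et al.~\cite{HLLW}. The graphs in~\cite{HMS} are not
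planar, so they cannot be dualised. Lai and Mazza~\cite{LM}, working
with groups that need not be abelian, found infinitely many pairs for
which the answer to Problem~\ref{prob:order} is negative. Groups of
different orders were compared by Langhede and Thomassen~\cite{LT}. We
prove that the answer is negative whenever $\Gamma$ and $\Delta$ are
not isomorphic:

\begin{theorem}\label{t:groups}
  For each group $\Gamma$ of order $k\geq3$, there is a graph that is
  not $\Gamma$-colourable, but is $\Delta$-colourable for every group
  $\Delta\not\cong\Gamma$ of order at least $k$.
\end{theorem}

Taking disjoint unions, we see that any set of isomorphism types of
groups of order $k$ is the set of those by which some graph is
colourable. For group connectivity, our result is less complete. It
does, however, give planar examples, and needs no computer:

\begin{theorem}\label{t:sp}
  For each prime $p\geq5$ and each $n\geq2$, there is a
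  series-parallel graph that is $\ZZ_p^n$-connected, but is not
  $\Gamma$-connected for any other abelian group $\Gamma$ of order
  $p^n$.
\end{theorem}

Our proof of Theorem~\ref{t:sp} follows the work of Kaiser and Rollov\'a~\cite{KR} on
signed series-parallel graphs. They suspend the flow condition at the
terminals of a piece of the graph, determine which terminal values
occur in strings of short cycles and in their parallel connections,
and then combine the pieces. In Section~\ref{sec:pseudocol} we study
colourings of pieces with terminals, and Theorems~\ref{t:main} and~\ref{t:groups}
are deduced in Sections~\ref{sec:frames} and~\ref{sec:proof}. The use
of pieces that pass a forced colour on to several places goes back to
the hardness proof for choosability by Erd\H{o}s, Rubin and
Taylor~\cite{ERT}; see Kr\'al'~\cite{K} for the hardness of group
colouring. Theorem~\ref{t:sp} is proved in
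Section~\ref{sec:pseudoflows} using pseudoflows in the sense
of~\cite{KR}, adapted to forbidden values. We do not know whether
$\chi_\ell-\chi_g$ is bounded from above, nor whether the analogue of
Theorem~\ref{t:groups} holds for group connectivity.

%.....................................................................

\section{Preliminaries}

All our graphs are finite and simple, and all groups are finite. It is
convenient to treat both kinds of colouring in the language of
correspondence colouring, due to Dvo\v{r}\'ak and Postle~\cite{DP}.

A \emph{cover} of a graph $G$ consists of a finite set $L(v)$ for each
vertex $v$ (the \emph{list} of $v$), and of a matching between $L(u)$
and $L(v)$ for each edge $uv$. The matchings need not be perfect. Two
colours that are matched are said to \emph{conflict}. A
\emph{colouring} of the cover selects a colour from each list so that
no conflict occurs on any edge. Given a \emph{size} $s(v)$ for each
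vertex $v$, an \emph{$s$-cover} is a cover with $|L(v)|=s(v)$ for all
$v$. If all the sizes equal $k$, we speak of a \emph{$k$-cover}.

Two types of covers are of interest to us:
\begin{itemize}
\item in a \emph{list cover}, colours of adjacent vertices conflict
  exactly when they are equal,
\item in a \emph{$\Gamma$-cover}, the lists are subsets of a group
  $\Gamma$, and there is a $\Gamma$-labelling $\varphi$ such that
  $p\in L(u)$ conflicts with $q\in L(v)$ exactly when
  $q=\varphi(u,v)\,p$.
\end{itemize}
Thus, $G$ is $k$-choosable if and only if each list cover with lists
of size $k$ has a colouring, and it is $\Gamma$-colourable if and only
if each $\Gamma$-cover with all lists equal to $\Gamma$ has one.

A coloured vertex excludes at most one colour from the list of each
neighbour. This yields the following fact, which we use without
further mention:

\begin{observation}\label{obs:greedy}
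  If an uncoloured vertex $v$ has fewer than $|L(v)|$ coloured
  neighbours, then it can be coloured without creating a conflict.
\end{observation}

A graph is \emph{$k$-degenerate} if its vertices can be ordered so
that each of them has at most $k$ earlier neighbours. In such a graph,
every cover whose lists have more than $k$ elements has a colouring.

%.....................................................................

\section{Pseudocolourings}
\label{sec:pseudocol}

A \emph{piece} is a graph in which some vertices of degree one are
designated as \emph{terminals}, and each of the remaining
(\emph{inner}) vertices $v$ has a size $s(v)$. In a cover of a piece,
we require that $|L(v)|=s(v)$ for the inner vertices, while the lists
of the terminals are arbitrary. A \emph{pseudocolouring} is a
conflict-free colouring of all the inner vertices and some of the
terminals. We say that a colouring of a set of terminals
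\emph{extends} if it is the restriction of a pseudocolouring in which
no other terminal is coloured.

We need two kinds of pieces (see Figure~\ref{fig:pieces}). For
$m\geq0$, the \emph{string} $S_m$ consists of disjoint triangles
$a_jt_jb_j$ ($0\leq j\leq m$), the edges $b_{j-1}a_j$
($1\leq j\leq m$), a \emph{source terminal} $x$ adjacent to $a_0$, and
\emph{target terminals} $y_1,\dots,y_m$, where $y_j$ is adjacent to
$b_j$. Note that no terminal is adjacent to $b_0$. The sizes are
\begin{equation*}
  s(a_j)=s(b_j)=3,\qquad s(t_j)=2.
\end{equation*}
For $n\geq2$, the \emph{gate} $Q_n$ consists of a path $g_1\dots g_n$
and terminals $z_1,\dots,z_n$, where $z_i$ is adjacent to $g_i$. The
size of $g_i$ is its degree in $Q_n$, that is, $2$ if $i\in\{1,n\}$
and $3$ otherwise.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=0.85,
    v/.style={circle,fill,inner sep=1.6pt},
    t/.style={circle,draw,inner sep=1.6pt}]
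    \node[t,label=below:$x$] (x) at (-1,0) {};
    \foreach \j/\u in {0/0,1/2.4,2/4.8}{
      \node[v,label=below:$a_{\j}$] (a\j) at (\u,0) {};
      \node[v,label=below:$t_{\j}$] (t\j) at (\u+0.7,-0.9) {};
      \node[v,label=below:$b_{\j}$] (b\j) at (\u+1.4,0) {};
      \draw (a\j)--(t\j)--(b\j)--(a\j);
    }
    \node[t,label=above:$y_1$] (y1) at (3.8,1) {};
    \node[t,label=above:$y_2$] (y2) at (6.2,1) {};
    \draw (x)--(a0) (b0)--(a1) (b1)--(a2) (b1)--(y1) (b2)--(y2);
    \foreach \i/\u in {1/8.5,2/9.7,3/10.9}{
      \node[v,label=below:$g_{\i}$] (g\i) at (\u,0) {};
      \node[t,label=above:$z_{\i}$] (z\i) at (\u,1) {};
      \draw (g\i)--(z\i);
    }
    \draw (g1)--(g2)--(g3);
  \end{tikzpicture}
  \caption{The string $S_2$ (left) and the gate $Q_3$ (right).
    Terminals are shown in white.}
  \label{fig:pieces}
\end{figure}

The next two lemmas hold for all covers. The point of the first one is
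that however many target terminals a string has, at most one colour of
the source can restrict them.

\begin{lemma}\label{l:string}
  For any cover of a string, one can designate at most one colour in
  $L(x)$, called the \emph{trigger} of the string, so that the
  following hold:
  \begin{enumerate}[\quad(a)]
  \item every colouring of the source terminal alone extends,
  \item every colouring of all the terminals in which $x$ does not
    receive the trigger extends.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (a), colour the inner vertices in the order
  $a_0,t_0,b_0,a_1,t_1,b_1,\dots$. When its turn comes, each $a_j$ and
  each $t_j$ has one coloured neighbour, and each $b_j$ has two.

  We prove (b). Since $|L(a_0)|=3$ and $|L(t_0)|=2$, we can fix a
  colour $e\in L(a_0)$ that conflicts with no colour of $t_0$. Let the
  trigger be the colour of $x$ that conflicts with $e$, if there is
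  one. Suppose that all the terminals are coloured and $x$ does not
  have the trigger. For $j=m,m-1,\dots,1$, colour $b_j$, $t_j$ and
  $a_j$ in this order. This is possible, as the only neighbours of
  $b_j$ that may be coloured before it are $y_j$ and $a_{j+1}$, the
  only such neighbour of $t_j$ is $b_j$, and those of $a_j$ are $b_j$
  and $t_j$.

  It remains to colour the first triangle. The only coloured neighbour
  of $a_0$ is $x$, so we may give $a_0$ the colour $e$. The vertex
  $b_0$ now has at most two coloured neighbours ($a_0$ and $a_1$) and
  can be coloured. Finally, $e$ excludes no colour of $t_0$ and $b_0$
  excludes at most one, so $t_0$ can be coloured as well.
\end{proof}

\begin{lemma}\label{l:gate}
  In any cover of a gate, every colouring of a proper subset of the
  terminals extends.
\end{lemma}
\begin{proof}
  Suppose that $z_i$ is uncoloured. Colour $g_1,\dots,g_{i-1}$, then
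  $g_n,\dots,g_{i+1}$, and finally $g_i$. Each of these vertices has
  an uncoloured neighbour when its turn comes, and its size equals its
  degree.
\end{proof}

We also need covers in which the pieces do impose restrictions. Let
$\alpha,\beta,\gamma$ be three distinct colours. The \emph{standard
  lists} of the inner vertices of strings and gates are as follows:
\begin{itemize}
\item each vertex of size $3$ has the list $\{\alpha,\beta,\gamma\}$,
\item each $t_j$ has the list $\{\alpha,\beta\}$,
\item $g_1$ has the list $\{\alpha,\gamma\}$,
\item $g_n$ has the list $\{\alpha,\gamma\}$ if $n$ is even, and
  $\{\beta,\gamma\}$ if $n$ is odd.
\end{itemize}

\begin{lemma}\label{l:standard}
  Suppose that the inner vertices of a string and of a gate are
  properly coloured from the standard lists.
  \begin{enumerate}[\quad(a)]
  \item If $a_0$ has colour $\alpha$ or $\beta$, then every $b_j$ has
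    colour $\gamma$.
  \item Some $g_i$ has colour $\gamma$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $a_j$ has colour $\alpha$ or $\beta$, then $t_j$ has the other
  one, and so $b_j$ has colour $\gamma$. In turn, $a_{j+1}$ (if it
  exists) has colour $\alpha$ or $\beta$. This proves (a) by induction.

  If $\gamma$ is not used on the gate, then the colours of
  $g_1,\dots,g_{n-1}$ are $\alpha,\beta,\alpha,\dots$. The colour of
  $g_{n-1}$ is then the only element of the list of $g_n$ other than
  $\gamma$, a contradiction.
\end{proof}

%.....................................................................

\section{Frames}
\label{sec:frames}

Let $k\geq3$. A \emph{frame} is a connected graph $H$ with at least
one edge, together with a $k$-cover of $H$ (the \emph{model}), such
that for each edge $uv$, the vertices of $H$ have an ordering that
starts with $u,v$ and in which each vertex has at most two earlier
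neighbours. Since $k\geq3$, the orderings give us the following:

\begin{observation}\label{obs:extend}
  In any $k$-cover of a frame $H$, each choice of a colour for one
  vertex, and each choice of non-conflicting colours for two adjacent
  vertices, is part of a colouring of $H$.
\end{observation}

Fix a frame $H$ with vertices $x_1,\dots,x_n$, and let $L(x_i)$ denote
the lists of its model. We define a graph $H^+$ by adding the
following to $H$:
\begin{itemize}
\item for each colouring $c$ of the model, a copy $Q^c$ of the gate
  $Q_n$,
\item for each $i$ and each $p\in L(x_i)$, a copy $S^{i,p}$ of the
  string $S_m$ with source terminal $x_i$, where $m$ is the number of
  colourings $c$ of the model with $c(x_i)=p$.
\end{itemize}
The inner vertices of these pieces are all new and distinct. The
remaining terminals are specified as follows. We match the $m$
colourings $c$ with $c(x_i)=p$ to the indices $j=1,\dots,m$, and if
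$c$ is matched to $j$, we join the vertex $b_j$ of $S^{i,p}$ to the
vertex $g_i$ of $Q^c$. This edge is shared by the two pieces: $g_i$
serves as the terminal $y_j$ of the string, and $b_j$ as the terminal
$z_i$ of the gate. Thus, $Q^c$ is joined to the $n$ strings
$S^{i,c(x_i)}$. Setting $s(x_i)=k$, we obtain a size
$s(v)\in\{2,3,k\}$ for each vertex $v$ of $H^+$.

\begin{lemma}\label{l:block}
  If the model is a list cover, then some list $s$-cover of $H^+$ has
  no colouring. If the model is a $\Gamma$-cover for a group $\Gamma$
  of order $k$, then some $s$-cover of $H^+$ that is a $\Gamma$-cover
  has no colouring.
\end{lemma}
\begin{proof}
  In both cases, we use the model on $H$. In the first case, let
  $\alpha,\beta,\gamma$ be colours that do not occur in the model. We
  give the inner vertices of all the pieces the standard lists, except
  that the vertex $a_0$ of $S^{i,p}$ receives $\{\alpha,\beta,p\}$. In
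  the second case, let $\alpha,\beta,\gamma$ be distinct elements of
  $\Gamma$. We use the standard lists throughout, set
  $\varphi(x_i,a_0)=\gamma p^{-1}$ for the vertex $a_0$ of $S^{i,p}$,
  and label all the other edges outside $H$ by the identity.

  Suppose that the resulting cover has a colouring, and let $c$ be its
  restriction to $H$. Then $c$ is a colouring of the model. In either
  case, the vertex $a_0$ of each string $S^{i,c(x_i)}$ must have
  colour $\alpha$ or $\beta$. By Lemma~\ref{l:standard}(a), all the
  terminals of $Q^c$ have colour $\gamma$. Hence no inner vertex of
  $Q^c$ has this colour, contrary to Lemma~\ref{l:standard}(b).
\end{proof}

Consider another $k$-cover of $H$, with lists $L'(x_i)$. We say that
it \emph{contains the model} if there are bijections
$\tau_i:\ L(x_i)\to L'(x_i)$ such that whenever $p\in L(x_i)$ and
$q\in L(x_j)$ conflict in the model, the colours $\tau_i(p)$ and
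$\tau_j(q)$ conflict in the other cover. The following lemma is the
core of our argument.

\begin{lemma}\label{l:rigid}
  If an $s$-cover of $H^+$ has no colouring, then its restriction to
  $H$ contains the model.
\end{lemma}
\begin{proof}
  Let the lists of the given cover be denoted by $L'(v)$, and fix the
  triggers of the strings according to Lemma~\ref{l:string}. For a
  colouring $c'$ of the restriction of this cover to $H$, call a
  string $S^{i,p}$ \emph{active} if $c'(x_i)$ is its trigger. We claim
  that
  \begin{equation}\label{eq:active}
    \text{for each such $c'$, some gate is joined to active strings
      only.}
  \end{equation}
  Suppose that this fails for $c'$. We first colour the inner vertices
  of the active strings using Lemma~\ref{l:string}(a). At this point,
  each gate has an uncoloured terminal, so we can colour the inner
  vertices of all the gates by Lemma~\ref{l:gate}. All the terminals
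  of the remaining strings are now coloured, and none of these strings
  has its trigger on the source terminal. By Lemma~\ref{l:string}(b),
  the colouring can be completed to a colouring of $H^+$. This
  contradiction proves~\eqref{eq:active}.

  By Observation~\ref{obs:extend}, each colour in $L'(x_i)$ is used on
  $x_i$ by some $c'$. By~\eqref{eq:active}, it is therefore the
  trigger of some string with source $x_i$. There are $k$ such colours
  and $k$ such strings, and a string has at most one trigger. It
  follows that each $S^{i,p}$ has a trigger $\tau_i(p)$, and that
  $\tau_i:\ L(x_i)\to L'(x_i)$ is a bijection.

  Let $p\in L(x_i)$ and $q\in L(x_j)$ conflict in the model, and
  assume that $\tau_i(p)$ and $\tau_j(q)$ do not conflict.
  Observation~\ref{obs:extend} provides a colouring $c'$ with
  $c'(x_i)=\tau_i(p)$ and $c'(x_j)=\tau_j(q)$. Let $Q^c$ be a gate
  given by~\eqref{eq:active}. Since $S^{i,c(x_i)}$ is active, we have
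  $\tau_i(c(x_i))=c'(x_i)$, and so $c(x_i)=p$. Similarly, $c(x_j)=q$.
  This is impossible, because $c$ is a colouring of the model.
\end{proof}

It remains to make all the sizes equal to $k$, which we do by a
standard device (cf.~\cite{ERT}). Let $H^*$ be obtained from $k^{k-2}$
disjoint copies of $H^+$ by adding pairwise non-adjacent vertices
$w_1,\dots,w_{k-2}$, and joining each vertex $v$ of each copy to
$w_1,\dots,w_{k-s(v)}$. The vertices of the copies of $H$ receive no
new edges.

\begin{lemma}\label{l:star}
  The graph $H^*$ has the following properties:
  \begin{enumerate}[\quad(i)]
  \item it is $k$-degenerate,
  \item if the model is a list cover, then $H^*$ is not $k$-choosable,
  \item if the model is a $\Gamma$-cover with $|\Gamma|=k$, then $H^*$
    is not $\Gamma$-colourable,
  \item if $H^*$ is not $\Delta$-colourable for a group $\Delta$ of
    order $k$, then some $\Delta$-cover of $H$ with all lists equal to
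    $\Delta$ contains the model.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Order the vertices of $H^+$ by taking first those of $H$ (in an
  order from the definition of a frame), then the inner vertices of
  each string in the order $a_0,t_0,b_0,a_1,\dots$, and finally those
  of each gate in the order $g_1,\dots,g_n$. Each vertex $v$ has at
  most $2\leq s(v)$ earlier neighbours. If we place
  $w_1,\dots,w_{k-2}$ before all the copies of $H^+$, then $v$ gains
  $k-s(v)$ earlier neighbours. This proves (i).

  For (ii), take the list cover of $H^+$ from Lemma~\ref{l:block}, and
  give $w_1,\dots,w_{k-2}$ pairwise disjoint lists of $k$ new colours.
  Assign a separate copy of $H^+$ to each of the $k^{k-2}$ colourings
  $\omega$ of these vertices. In this copy, enlarge the list of each
  vertex $v$ by the colours $\omega(w_1),\dots,\omega(w_{k-s(v)})$.
  All the lists now have size $k$. Any colouring of $H^*$ agrees with
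  some $\omega$, and on the copy assigned to $\omega$ it can only use
  the original lists. This is ruled out by Lemma~\ref{l:block}.

  The proof of (iii) is analogous. Take the $\Gamma$-cover of $H^+$
  from Lemma~\ref{l:block}, with lists $L(v)$, and use its labelling
  on each copy of $H^+$. Assign a separate copy to each mapping
  $\omega:\ \{w_1,\dots,w_{k-2}\}\to\Gamma$. For a vertex $v$ of this
  copy, write $\Gamma\setminus L(v)=\{r_1,\dots,r_{k-s(v)}\}$ and set
  $\varphi(w_j,v)=r_j\,\omega(w_j)^{-1}$. A colouring that agrees with
  $\omega$ must colour each such $v$ from $L(v)$, which is again
  impossible.

  To prove (iv), take a $\Delta$-labelling of $H^*$ that admits no
  colouring, and colour $w_1,\dots,w_{k-2}$ arbitrarily. There is a
  copy of $H^+$ to which this colouring cannot be extended. Each
  vertex $v$ of this copy has at least $s(v)$ colours that are not
  excluded by $w_1,\dots,w_{k-2}$; let its list consist of $s(v)$ of
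  them. We obtain an $s$-cover of $H^+$ with no colouring. It is a
  $\Delta$-cover in which the vertices of $H$ have the list $\Delta$,
  and Lemma~\ref{l:rigid} applies.
\end{proof}

%.....................................................................

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:groups}}
\label{sec:proof}

By Lemma~\ref{l:star}(i), the graph $H^*$ is $(k+1)$-choosable, and it
is colourable by every group of order greater than $k$. Each of the
two theorems thus reduces to finding a frame whose model is not
contained in the relevant group covers.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  Let $H$ be a triangle $x_1x_2x_3$, and let $C$ be a set of $k-2$
  colours different from $1$, $2$ and $3$. As the model, we take the
  list cover with
  \begin{equation*}
    L(x_1)=C\cup\{1,2\},\qquad L(x_2)=C\cup\{2,3\},\qquad
    L(x_3)=C\cup\{3,1\}.
  \end{equation*}
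  By Lemma~\ref{l:star}(i) and (ii), $\chi_\ell(H^*)=k+1$.

  Suppose that $H^*$ is not $\Gamma$-colourable for some group
  $\Gamma$ of order $k$. By Lemma~\ref{l:star}(iv), there are a
  $\Gamma$-labelling $\varphi$ of $H$ and bijections
  $\tau_i:\ L(x_i)\to\Gamma$ such that, writing $\varphi_{ij}$ for
  $\varphi(x_i,x_j)$,
  \begin{equation}\label{eq:triangle}
    \varphi_{ij}\,\tau_i(p)=\tau_j(p)
    \quad\text{for all $i\neq j$ and $p\in L(x_i)\cap L(x_j)$.}
  \end{equation}
  Let $\pi=\varphi_{31}\varphi_{23}\varphi_{12}$. Since $k\geq3$,
  there is a colour $p\in C$. For this colour, \eqref{eq:triangle}
  gives $\pi\,\tau_1(p)=\tau_1(p)$, so $\pi$ is the identity.

  Any two of the lists share $k-1$ colours. As left multiplication by
  $\varphi_{ij}$ permutes $\Gamma$, it follows
  from~\eqref{eq:triangle} that it also takes the image of the
  remaining colour of $x_i$ to the image of the remaining colour of
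  $x_j$. In particular, $\varphi_{12}\,\tau_1(1)=\tau_2(3)$ and
  $\varphi_{31}\,\tau_3(3)=\tau_1(2)$. Moreover,
  $\varphi_{23}\,\tau_2(3)=\tau_3(3)$ by~\eqref{eq:triangle}. Hence
  $\pi\,\tau_1(1)=\tau_1(2)\neq\tau_1(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
  Let $H$ be the complete bipartite graph $K_{2,k}$ with partite sets
  $\{x,y\}$ and $\{v_a:\,a\in\Gamma\}$. For an edge $xv_a$, the
  ordering that starts with $x,v_a,y$ is as required in the definition
  of a frame, and the edges at $y$ are symmetric. As the model, we
  take the $\Gamma$-cover with all lists equal to $\Gamma$,
  $\varphi(x,v_a)=1$ and $\varphi(v_a,y)=a$. By
  Lemma~\ref{l:star}(iii), $H^*$ is not $\Gamma$-colourable.

  Suppose that $H^*$ is not $\Delta$-colourable, where $|\Delta|=k$.
  By Lemma~\ref{l:star}(iv), there are a $\Delta$-labelling $\psi$ of
  $H$ and bijections $\tau_u:\ \Gamma\to\Delta$ ($u\in V(H)$) such
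  that for all $a,g\in\Gamma$,
  \begin{equation*}
    \tau_{v_a}(g)=\psi(x,v_a)\,\tau_x(g)\quad\text{and}\quad
    \tau_y(ag)=\psi(v_a,y)\,\tau_{v_a}(g).
  \end{equation*}
  With $\rho_a=\psi(v_a,y)\,\psi(x,v_a)$, we obtain
  $\tau_y(ag)=\rho_a\tau_x(g)$. The case $a=1$ shows that
  $\tau_y(ag)$ also equals $\rho_1\tau_x(ag)$. Setting
  $\theta(a)=\rho_1^{-1}\rho_a$, we therefore have
  \begin{equation*}
    \tau_x(ag)=\theta(a)\,\tau_x(g)\quad\text{for all $a,g\in\Gamma$.}
  \end{equation*}
  Taking $g=1$, we see that $\theta:\ \Gamma\to\Delta$ is a bijection.
  Furthermore,
  \begin{equation*}
    \theta(ab)\,\tau_x(1)=\tau_x(ab)=\theta(a)\,\tau_x(b)
    =\theta(a)\,\theta(b)\,\tau_x(1),
  \end{equation*}
  so $\theta$ is an isomorphism. (This is the classical argument by
  which isotopic groups are shown to be isomorphic.) Thus, $H^*$ is
  colourable by every other group of order $k$.
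\end{proof}

%.....................................................................

\section{Pseudoflows and the proof of Theorem~\ref{t:sp}}
\label{sec:pseudoflows}

In this section, $\Gamma$ is an abelian group of order $k=p^n$,
written additively, where $p\geq5$ is a prime and $n\geq2$. We work
with oriented graphs that have two terminals, a source and a target
(now of any degree). The \emph{series connection}
$\scon(G_1,\dots,G_r)$ identifies the target of each $G_i$ ($i<r$)
with the source of $G_{i+1}$. The \emph{parallel connection}
$\pcon(G_1,G_2)$ identifies the two sources as well as the two
targets. We write $P_m$ for the path with $m$ edges, directed from the
source to the target.

Let a forbidden value $f(e)\in\Gamma$ be given for each edge $e$. A
\emph{pseudoflow} is a $\Gamma$-valuation of the edges that differs
from $f$ everywhere and obeys the conservation law at all non-terminal
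vertices. Its \emph{value} is the net outflow at the source, which
equals the net inflow at the target. An element of $\Gamma$ is
\emph{missing} if it is not the value of any pseudoflow. The following
facts are immediate:

\begin{observation}\label{obs:values}
  The missing set of $P_m$ is the set of values of $f$. The missing
  set of a series connection is the union of the missing sets of its
  parts. The set of values of pseudoflows in $\pcon(G_1,G_2)$ is the
  sum of the corresponding sets for $G_1$ and $G_2$.
\end{observation}

For a two-terminal graph $G$, let $N(G)=\pcon(G,P_{k-2})$. For
$F\subseteq\Gamma$ and $d\in\Gamma$, let
$F^d=\{x\in F:\,x+d\in F\}$.

\begin{lemma}\label{l:necklace}
  Let $F$ be the missing set of $G$. For any forbidden values on the
  added path, the missing set of $N(G)$ is contained in a translate of
  $F^d$ for some $d\neq0$. For any $d\neq0$, these forbidden values
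  can be chosen so that the missing set of $N(G)$ equals $F^d$.
\end{lemma}
\begin{proof}
  The path $P_{k-2}$ has pseudoflows of at least two values, say $y$
  and $y-d$. If $x$ is missing in $N(G)$, then both $x-y$ and $x-y+d$
  belong to $F$, so $x\in y+F^d$. For the second assertion, forbid
  each element other than $0$ and $-d$ on some edge of the path.
\end{proof}

Let $h=(p+1)/2$. Since $p\geq5$, we have
\begin{equation}\label{eq:h}
  3\leq h\leq p-2\quad\text{and}\quad p+1<3h<2p.
\end{equation}
We define
\begin{equation*}
  N_1=N(P_{h+1}),\qquad N_2=N(\scon(N_1,N_1,N_1)).
\end{equation*}

\begin{lemma}\label{l:missing}
  If $\Gamma=\ZZ_p^n$, then for any forbidden values, at most $3h-2$
  elements are missing in $N_2$. For any other $\Gamma$, the forbidden
  values can be chosen so that at least $3h-1$ elements are missing.
\end{lemma}
\begin{proof}
  Suppose first that $\Gamma=\ZZ_p^n$. A \emph{$d$-line} is a coset of
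  the subgroup generated by $d\neq0$, and a \emph{line} is a $d$-line
  for some $d$. Two distinct lines share at most one point. Call a
  line \emph{split} by a set $F$ if it meets both $F$ and its
  complement. Each split $d$-line contains a point of
  $F\setminus F^d$, so
  \begin{equation}\label{eq:split}
    |F^d|\leq|F|-(\text{the number of $d$-lines split by $F$}).
  \end{equation}

  The missing set of $P_{h+1}$ is nonempty and has at most $h+1<p$
  elements, so it splits every line it meets. By
  Lemma~\ref{l:necklace} and~\eqref{eq:split}, the missing set of
  $N_1$ has at most $h$ elements, and if it has exactly $h$, then it
  is contained in a line.

  Let $F_1,F_2,F_3$ be the missing sets of the three copies of $N_1$,
  and let $F$ be their union. Assume that at least $3h-1$ elements are
  missing in $N_2$. By Lemma~\ref{l:necklace}, $|F^d|\geq3h-1$ for
  some $d\neq0$. By~\eqref{eq:h}, $p<|F|\leq3h<2p$, so $F$ splits at
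  least one $d$-line. It follows from~\eqref{eq:split} that $|F|=3h$
  and that $F$ splits exactly one $d$-line. As $F$ contains at most
  one whole $d$-line, it is covered by two lines. Furthermore, the
  sets $F_i$ are pairwise disjoint, and each consists of $h\geq3$
  points of a line. Any third line meets $F$ in at most two points, so
  each $F_i$ lies in one of the two lines covering $F$. Two of the
  sets then lie in the same line, which is impossible since $2h>p$.

  If $\Gamma\not\cong\ZZ_p^n$, then $\Gamma$ has an element $d$ of
  order $p^2>3h$. For $j=0,1,2$, forbid the values $id$ with
  $jh\leq i\leq jh+h$ on the path $P_{h+1}$ in one of the copies of
  $N_1$. By Lemma~\ref{l:necklace}, we can arrange that the elements
  $id$ with $jh\leq i<jh+h$ are missing in this copy. The elements
  $id$ with $0\leq i<3h$ are then missing in the series connection of
  the three copies. Another use of Lemma~\ref{l:necklace} makes the
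  $3h-1$ distinct elements $id$ with $0\leq i<3h-1$ missing in $N_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sp}]
  Let $G'=\scon(N_2,P_{k-3h+1})$, and let $G$ be obtained from $G'$ by
  identifying its terminals. Up to orientation, $G$ is the parallel
  connection of $N_2$ and a path, so it is series-parallel. The flows
  in $G$ that avoid the forbidden values are exactly the pseudoflows
  in $G'$.

  If $\Gamma=\ZZ_p^n$, then by Lemma~\ref{l:missing} and
  Observation~\ref{obs:values}, at most
  $(3h-2)+(k-3h+1)=k-1$ elements are missing in $G'$, whatever the
  forbidden values. Hence $G$ is $\Gamma$-connected. For any other
  abelian group of order $k$, we make $3h-1$ elements missing in
  $N_2$, and forbid the remaining $k-3h+1$ elements on the edges of
  the path. Then $G'$ has no pseudoflow, and $G$ is not
  $\Gamma$-connected.
\end{proof}

%.....................................................................

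\begin{thebibliography}{99}

\bibitem{DP} Z.~Dvo\v{r}\'ak and L.~Postle, Correspondence coloring
  and its application to list-coloring planar graphs without cycles of
  lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{ERT} P.~Erd\H{o}s, A.~L.~Rubin and H.~Taylor, Choosability in
  graphs, \emph{Congr. Numer.} 26 (1980), 125--157.

\bibitem{HLLW} M.~Han, J.~Li, X.~Li and M.~Wang, Group connectivity
  under 3-edge-connectivity, arXiv:2009.06867.

\bibitem{HMS} R.~Hu\v{s}ek, L.~Moheln\'{\i}kov\'a and R.~\v{S}\'amal,
  Group connectivity: $\ZZ_4$ vs $\ZZ_2^2$, \emph{J. Graph Theory} 93
  (2020), 317--327.

\bibitem{JLPT} F.~Jaeger, N.~Linial, C.~Payan and M.~Tarsi, Group
  connectivity of graphs---a nonhomogeneous analogue of nowhere-zero
  flow properties, \emph{J. Combin. Theory Ser. B} 56 (1992),
  165--182.

\bibitem{KR} T.~Kaiser and E.~Rollov\'a, Nowhere-zero flows in signed
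  series-parallel graphs, \emph{SIAM J. Discrete Math.} 30 (2016),
  1248--1258.

\bibitem{K} D.~Kr\'al', Group coloring is $\Pi_2^P$-complete,
  \emph{Theoret. Comput. Sci.} 349 (2005), 99--111.

\bibitem{KPV} D.~Kr\'al', O.~Pangr\'ac and H.-J.~Voss, A note on group
  colorings, \emph{J. Graph Theory} 50 (2005), 123--129.

\bibitem{LM} H.-J.~Lai and L.~Mazza, A note on group colorings and
  group structure, \emph{SIAM J. Discrete Math.} 35 (2021),
  2535--2543.

\bibitem{LT} R.~Langhede and C.~Thomassen, Group connectivity and
  group coloring: small groups versus large groups, \emph{Electron. J.
    Combin.} 27 (2020), \#P1.49.

\bibitem{LL} H.~Li and H.-J.~Lai, Group colorability of multigraphs,
  \emph{Discrete Math.} 313 (2013), 101--104.

\end{thebibliography}

\end{document}
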